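\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zhat}{\hat{\ZZ}}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ad}{ad}
\newenvironment{romanenum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
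\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{The divisibility problem}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[]{Elements of Every Order in Selmer Groups of Twisted Symmetric Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$. For each quadratic character $\chi$ of $K$, Bloch and Kato define a Selmer group of $\Sym^2E\otimes\chi$. In this article we prove that for every $E$ and every positive integer $n$, this group has an element of order $n$ for infinitely many $\chi$. This is the analogue for symmetric squares of Nagell's theorem on class groups of quadratic fields. Our classes are locally trivial at all places, and $\chi$ can be prescribed at finitely many places. The classes come from a finite Galois module that we find in the Jacobian of a hyperelliptic curve over $K$.
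\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and put $G_K=\Gal(\Kbar/K)$. The Tate module $T(E)=\varprojlim E[N]$ is a free $\Zhat$-module of rank $2$ with an action of $G_K$. Its symmetric square gives a discrete Galois module
\[ W_E:=\Sym^2T(E)\otimes\Q/\ZZ, \]
whose $N$-torsion subgroup is $\Sym^2E[N]$. For a character $\chi\colon G_K\to\{\pm1\}$, let $W_E(\chi)$ be the twist of $W_E$ by $\chi$.

Bloch and Kato \cite{BK} define a Selmer group $H^1_f(K,W_E(\chi))\subseteq H^1(K,W_E(\chi))$ by local conditions. When $K=\Q$ and $\chi$ belongs to a real quadratic field $F$, their conjecture expresses the order of this group in terms of the critical value $L(\Sym^2E\otimes\chi,2)$. The primes dividing the algebraic part of this value are tied to congruences between the base change of $E$ to $F$ and Hilbert modular forms that do not come from $\Q$, see \cite{DHI} and \cite{TU}. One would like to know which primes, and which prime powers, occur as $F$ varies.

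\begin{problem}
Given $E$ and a positive integer $n$, are there infinitely many quadratic characters $\chi$, with prescribed signs at the real places, for which $H^1_f(K,W_E(\chi))$ has an element of order $n$?
\end{problem}

In this article we show that the answer is yes for all $K$, $E$ and $n$. Let us first look at the same question for the exterior square.

\begin{example}
The Weil pairing identifies $\bigwedge^2T(E)\otimes\Q/\ZZ$ with the module $\mu$ of all roots of unity. Let $\chi$ be the character of an imaginary quadratic field $F$. By Kummer theory, the odd part of $H^1_f(\Q,\mu(\chi))$ is the odd part of the class group of $F$. Nagell \cite{Nag} proved that every $n$ is the order of an ideal class in infinitely many such fields. For odd $n$, one can take suitable fields $\Q(\sqrt{1-4u^n})$ with $u\in\Q$. The geometric reason is that the Jacobian of $y^2=1-4x^n$ has a rational point of order $n$.
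\end{example}

\begin{definition}
An \defi{odd hyperelliptic curve} over $K$ is a nice curve with an affine equation $y^2=h(x)$, where $h\in K[x]$ is squarefree of odd degree. We write $\infty$ for its unique point at infinity.
\end{definition}

Our first theorem provides the curves that will replace $y^2=1-4x^n$.

\begin{theorem}\label{THM:FIRST}
Let $E$ be an elliptic curve over a number field $K$ with $j(E)\notin\{0,1728\}$, and let $n\ge1$. There are an odd hyperelliptic curve $H$ over $K$ and a continuous $G_K$-equivariant homomorphism
\[ \lambda\colon T(\Jac H)\longrightarrow T(E)\otimes T(E)\otimes\Q/\ZZ \]
whose image contains the $n$-torsion subgroup $E[n]\otimes E[n]$. If $\gcd(n,6)=1$, then we can arrange that the image equals $E[n]\otimes E[n]$.
\end{theorem}

No extension of $K$ is needed here, whatever the Galois action on $E[n]$ may be. Each $u\in K$ with $h(u)\neq0$ lifts to a rational point on a quadratic twist of $H$, and $\lambda$ turns this point into a cohomology class of a twisted module. We will find such classes in the following group.

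\begin{definition}
For a discrete $G_K$-module $M$, the \defi{fine Selmer group} is
\[ \Sha^1(K,M):=\ker\Big(H^1(K,M)\to\prod_vH^1(K_v,M)\Big), \]
where $v$ runs over all places of $K$.
\end{definition}

It is contained in every Selmer group of $M$. In particular, $\Sha^1(K,W_E(\chi))\subseteq H^1_f(K,W_E(\chi))$, so the next theorem settles the divisibility problem.

\begin{theorem}\label{THM:SECOND}
Let $E$ be any elliptic curve over a number field $K$ and let $n\geq1$. Let $S$ be a finite set of places of $K$, and for each $v\in S$ fix a character $\chi_v\colon G_{K_v}\to\{\pm1\}$. There are infinitely many quadratic characters $\chi$ of $G_K$ such that the following hold:
\begin{itemize}
\item For each $v\in S$, the restriction of $\chi$ to $G_{K_v}$ is $\chi_v$.
\item The group $\Sha^1(K,W_E(\chi))$ has an element of order $n$.
\end{itemize}
\end{theorem}

\begin{remark}
We treat the symmetric square only. Our construction gives nothing for the Tate--Shafarevich groups of the quadratic twists of $E$ itself, and we make no assertion about $L$-values.
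\end{remark}

\subsection{Related Work}

For the Selmer group of the untwisted symmetric square, see Flach \cite{Fla} and Diamond, Flach and Guo \cite{DFG}. The twisted case is studied in \cite{DHI} and \cite{TU}. These papers relate Selmer groups, $L$-values and congruences for a given form and a given field. We have not found in the literature a result that produces elements of prescribed order in the twists of an arbitrary $E$.

Yamamoto \cite{Yam} extended Nagell's theorem to real quadratic fields. Specializing \'etale covers of a curve to obtain ideal classes is an idea of Mestre \cite{Mes}, developed by Gillibert and Levin \cite{GiL} and by Bilu and Gillibert \cite{BG}. Our Lemma~\ref{specialization} is a version of their argument for a general finite Galois module. Bleher, Chinburg and Gillibert \cite{BCG} use the vanishing of cup products on curves to obtain unramified Heisenberg extensions.

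Gluing two elliptic curves along their $2$-torsion is classical, see \cite{FK} and \cite{HLP}. Gazaki and Love \cite{GaL} use hyperelliptic curves on abelian varieties to produce relations among zero-cycles, and Lemma~\ref{constant} is a cohomological form of such a relation. Dividing one coordinate by $N$ in order to pass from a trivial class to a torsion class is similar to the construction of constant cycle curves on Kummer surfaces in \cite{Huy}.

\subsection{Overview}

Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:kummer} contains the cohomological preliminaries. In Section~\ref{sec:gluing} we attach a genus $2$ curve to $E$, and in Section~\ref{sec:covers} we build hyperelliptic curves from it. Section~\ref{sec:twists} deals with twists and specialization. Theorem~\ref{THM:FIRST} is proved in Section~\ref{proof1} and Theorem~\ref{THM:SECOND} in Section~\ref{proof2}. Section~\ref{sec:applications} gives applications to division fields and to Galois deformations.

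\subsection{Notations}

By a \defi{nice} curve we mean a geometrically integral smooth projective curve. We write $\overline X$ for the base change of $X$ to $\Kbar$. Cohomology of schemes is \'etale cohomology. For an abelian variety $A$ we put $T(A)=\varprojlim A[N]$, and $A^\chi$ denotes the quadratic twist of $A$ by $\chi$. Tensor products of Tate modules are taken over $\Zhat$, and $\Sym^2$ is a quotient of the tensor square. A nonconstant morphism $\phi$ of nice curves induces maps $\phi_*$ and $\phi^*$ on Jacobians and on their Tate modules. We identify an elliptic curve with its Jacobian.

\section{Overview of Proof of Theorem~\ref{THM:FIRST} and Theorem~\ref{THM:SECOND}}\label{sec:overview}

We glue $E$ to itself along an automorphism of $E[2]$ of order $3$. This automorphism is usually not defined over $K$, but a Galois element can only replace it by its inverse, which amounts to exchanging the two copies of $E$. So after twisting $E\times E$ by a quadratic character $\varepsilon$, we get a genus $2$ curve $C$ over $K$ with maps to $E_1=E^\varepsilon$ and $E_2=E$.

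The difference map $C\times C\to\Jac C$ has degree $2$. Pulling it back to $E_1$ gives a double cover $R\colon V_1\to E_1$, which comes with a second map $P\colon V_1\to E_2$. The hyperelliptic involution of $C$ forces the cup product of the Kummer classes of $R$ and $P$ to be killed by $8$.

Let $V_N$ be the cover of $V_1$ on which $R$ becomes divisible by $N$. A cochain that bounds $8$ times the cup product modulo $N$ becomes a cocycle on $V_N$. A commutator computation shows that the image of this cocycle is large. The curve $V_N$ is still a double cover of $E_1$, and its quotient by a lift of $-1$ is an odd hyperelliptic curve. This gives Theorem~\ref{THM:FIRST}.

For Theorem~\ref{THM:SECOND}, we evaluate the resulting class at quadratic points that are close to $\infty$ at the bad places. Hilbert's irreducibility theorem controls its order.

\section{Kummer Classes and Cup Products}\label{sec:kummer}

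\subsection{Background and preliminaries}

Let $X$ be a nice curve over $K$. Write $\Pi$ and $\overline\Pi$ for the \'etale fundamental groups of $X$ and $\overline X$. Let $M$ be a finite $G_K$-module. We use the following standard facts, see \cite{Mil} and, for the trace, \cite[XVII, \S6.2]{SGA}.

\begin{itemize}
\item We have $H^1(\Pi,M)=H^1(X,M)$, and $H^2(\Pi,M)\to H^2(X,M)$ is injective. These maps respect cup products.

\item The abelianization of $\overline\Pi$ is $T(\Jac X)$. The restriction to $\overline\Pi$ of a class in $H^1(\Pi,M)$ is a $G_K$-equivariant homomorphism $T(\Jac X)\to M$.

\item Let $\varpi\colon X\to X'$ be a double cover of nice curves with involution $\iota$. There is a trace map $\varpi_*\colon H^i(X,M)\to H^i(X',M)$. It commutes with base change to $\Kbar$ and satisfies $\varpi^*\varpi_*=1+\iota^*$. The same identity holds on Jacobians.
\end{itemize}

\begin{definition}
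Let $P\colon X\to A$ be a morphism to an abelian variety and let $N\geq1$. The \defi{Kummer class} $\kappa_N(P)\in H^1(X,A[N])$ is the class of the pullback along $P$ of the torsor $[N]\colon A\to A$.
\end{definition}

The Kummer class is additive in $P$ and compatible with pullback. Its restriction to $\overline\Pi$ is the reduction modulo $N$ of $P_*\colon T(\Jac X)\to T(A)$.

\subsection{Curves of genus 2}

\begin{lemma}\label{constant}
Let $C$ be a nice curve of genus $2$ over $K$ with hyperelliptic involution $\iota$. Let $\phi_1\colon C\to E_1$ and $\phi_2\colon C\to E_2$ be nonconstant morphisms to elliptic curves such that $\phi_i\circ\iota=-\phi_i$ and $\phi_{2*}\phi_1^*=0$. Put $M=E_1[N]\otimes E_2[N]$ and
\[ \xi:=\kappa_N(\phi_1)\cup\kappa_N(\phi_2)\in H^2(C,M). \]
Then $2\xi$ lies in the image of $H^2(K,M)$.
\end{lemma}

\begin{proof}
Take $u_i\in H^1(\overline E_i,\ZZ/N\ZZ)$ for $i=1,2$. By the projection formula, the trace of $\phi_1^*u_1\cup\phi_2^*u_2$ equals the trace of $\phi_{2*}\phi_1^*u_1\cup u_2$, which is $0$. Hence $\xi$ vanishes on $\overline C$.

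Let $\varpi\colon C\to\PP^1_K$ be the canonical map. The class $\varpi_*\xi$ vanishes on $\PP^1_{\Kbar}$. Since $H^1(\PP^1_{\Kbar},M)=0$, the Hochschild--Serre spectral sequence shows that $\varpi_*\xi$ comes from $H^2(K,M)$. The involution $\iota$ changes the sign of both Kummer classes, so $\iota^*\xi=\xi$. Therefore $2\xi=\varpi^*\varpi_*\xi$ also comes from $H^2(K,M)$.
\end{proof}

\section{Gluing an Elliptic Curve to Itself}\label{sec:gluing}

Let $E$ be an elliptic curve over $K$ with $j(E)\notin\{0,1728\}$. Choose an equation $y^2=f(x)$, where $f\in K[x]$ is a monic cubic with roots $e_1,e_2,e_3$. Let $\varepsilon\colon G_K\to\{\pm1\}$ be the sign of the Galois action on these roots. Put $E_1=E^\varepsilon$ and $E_2=E$.

\begin{proposition}\label{genus2}
There are a nice curve $C$ of genus $2$ over $K$, with hyperelliptic involution $\iota$, and morphisms $\phi_i\colon C\to E_i$ over $K$ for $i=1,2$, such that the following hold:
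\begin{romanenum}
\item Each $\phi_i$ has degree $4$ and satisfies $\phi_i\circ\iota=-\phi_i$.
\item We have $\phi_{2*}\phi_1^*=0$.
\item The morphism $\phi_2$ is unramified at every fixed point of $\iota$.
\end{romanenum}
\end{proposition}

\begin{proof}
Let $\gamma\in\PGL_2(\Kbar)$ be the element of order $3$ with $\gamma(e_1)=e_2$, $\gamma(e_2)=e_3$ and $\gamma(e_3)=e_1$. If $\gamma$ fixed $\infty$, it would be a rotation of order $3$ about a point $x_0$. Then $f(x)-(x-x_0)^3$ would be constant and $j(E)=0$. So $\gamma(\infty)\neq\infty$.

Consider the curve
\[ C_0:=\{(A,B)\in\overline E\times\overline E\mid x(B)=\gamma(x(A))\}. \]
It is the fibre product of two double covers of $\PP^1$, with branch loci $\{e_1,e_2,e_3,\infty\}$ and $\{e_1,e_2,e_3,\gamma^{-1}(\infty)\}$. These loci differ, so $C_0$ is irreducible. Its normalization is a $(\ZZ/2\ZZ)^2$-cover of $\PP^1$ with five branch points, and thus has genus $2$. The involution $\iota(A,B)=(-A,-B)$ fixes exactly the six points of the normalization above $e_1,e_2,e_3$. Hence it is the hyperelliptic involution.

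Let us descend this curve to $K$. For $\sigma\in G_K$ we have $\sigma(\gamma)=\gamma^{\varepsilon(\sigma)}$. Twist $E\times E$ by the cocycle that sends $\sigma$ to the exchange of the two factors when $\varepsilon(\sigma)=-1$, and to the identity otherwise. On the twist, $\sigma$ sends $(A,B)$ to $(\sigma A,\sigma B)$ if $\varepsilon(\sigma)=1$ and to $(\sigma B,\sigma A)$ if $\varepsilon(\sigma)=-1$. This action preserves $C_0$. So $C_0$ descends to $K$, and we let $C$ be the normalization of the descended curve. The formulas
\[ \phi_1(A,B)=A-B,\qquad \phi_2(A,B)=A+B \]
define morphisms $\phi_1\colon C\to E^\varepsilon$ and $\phi_2\colon C\to E$ over $K$ with $\phi_i\circ\iota=-\phi_i$.

Let $\alpha,\beta\colon\overline C\to\overline E$ be the two projections. Both have degree $2$. The covering involution $(A,B)\mapsto(A,-B)$ of $\alpha$ changes the sign of $\beta$, so $\beta_*\alpha^*=0$. In the same way $\alpha_*\beta^*=0$. Therefore
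\[ \phi_{2*}\phi_1^*=(\alpha_*+\beta_*)(\alpha^*-\beta^*)=2-2=0, \]
and similarly $\phi_{i*}\phi_i^*=4$. This proves (i) and (ii).

Let $w$ be a fixed point of $\iota$. After a cyclic relabelling of the roots, $w$ lies above $e_1$. Put $\omega=dx/y$. The map $\alpha$ is unramified at $w$, so $\alpha^*\omega$ does not vanish there. If $\phi_2^*\omega=\alpha^*\omega+\beta^*\omega$ vanishes at $w$, then the function
\[ \Big(\frac{\beta^*\omega}{\alpha^*\omega}\Big)^2=\frac{\gamma'(x)^2f(x)}{f(\gamma(x))} \]
takes the value $1$ at $x=e_1$. Its value there is $\gamma'(e_1)f'(e_1)/f'(e_2)$. Since $\gamma$ preserves cross-ratios, we have
\[ \gamma'(e_1)=\frac{(\gamma e_1-\gamma e_2)(\gamma e_1-\gamma e_3)}{\gamma e_2-\gamma e_3}\cdot\frac{e_2-e_3}{(e_1-e_2)(e_1-e_3)}=\frac{f'(e_2)}{f'(e_1)}\cdot\frac{e_2-e_3}{e_3-e_1}. \]
So the value is $1$ only if $e_1+e_2=2e_3$. This would give $j(E)=1728$, and (iii) follows.
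\end{proof}

\section{A Family of Double Covers}\label{sec:covers}

We keep the notation of Proposition~\ref{genus2} and put $J=\Jac C$.

\subsection{The curves \texorpdfstring{$V_N$}{VN}}

Consider the difference map $C\times C\to J$, $(p,q)\mapsto[p-q]$. Its fibre over $0$ is the diagonal. We have $[p-q]=[p+\iota q-K_C]$, and every divisor class of degree $2$ other than the canonical class $K_C$ contains exactly one effective divisor. So over $J\setminus\{0\}$ the difference map is finite and flat of degree $2$, and its fibres are the orbits of $(p,q)\mapsto(\iota q,\iota p)$.

For $N\ge1$, define
\[ Z_N:=\{(R,p,q)\in E_1\times C\times C\mid [p-q]=\phi_1^*(NR)\neq0\}. \]
It is finite and flat of degree $2$ over a dense open subset of $E_1$. This cover has no rational section over $\Kbar$, because every map $\overline E_1\to\overline C$ is constant while $R\mapsto\phi_1^*(NR)$ is not. Hence $Z_N$ is a geometrically integral curve.

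\begin{definition}
Let $V_N$ be the nice curve over $K$ birational to $Z_N$. We regard $R$, $p$ and $q$ as morphisms on $V_N$, and we put $P:=\phi_2\circ p\colon V_N\to E_2$.
\end{definition}

The map $(R,p,q)\mapsto(NR,p,q)$ identifies $V_N$ with the pullback of $[N]\colon E_1\to E_1$ along $R\colon V_1\to E_1$. Thus $V_N\to V_1$ is a geometrically connected $E_1[N]$-torsor with class $\kappa_N(R)$. Applying $\phi_{1*}$ and $\phi_{2*}$ to the equation of $Z_N$ gives
\begin{equation}\label{relations}
\phi_1\circ p-\phi_1\circ q=4NR,\qquad \phi_2\circ p=\phi_2\circ q=P.
\end{equation}
The curve $V_N$ has the two involutions
\[ \tau(R,p,q)=(R,\iota q,\iota p),\qquad \eta(R,p,q)=(-R,\iota p,\iota q). \]
By \eqref{relations}, we have $P\circ\tau=P\circ\eta=-P$. The map $(p,q)$ is nonconstant and $p\circ\tau=\iota\circ q$, so $p$, $q$ and $P$ are all nonconstant.

\begin{lemma}\label{index}
For every $N$, the image of $P_*\colon T(\Jac V_N)\to T(E_2)$ contains $768\,T(E_2)$.
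\end{lemma}

\begin{proof}
We first bound the degree of $P$ on $V_1$. The degree of $(p,q)\colon V_1\to C\times C$ onto its image is the order of $\ker\phi_1^*$. It divides $16$, since $\ker\phi_1^*\subseteq E_1[4]$. By \eqref{relations}, the image is a component of $C\times_{E_2}C$ other than the diagonal. So it has degree $1$, $2$ or $3$ over $C$. Hence $\deg P$ divides $16\cdot6\cdot4=384$. As $P_*P^*=\deg P$, the group $P_*T(\Jac V_1)$ contains $384\,T(E_2)$.

The image of $T(\Jac V_N)$ in $T(\Jac V_1)$ consists of the elements $z$ with $R_*z\in N\,T(E_1)$. For any $z\in T(\Jac V_1)$, the element $z-\tau_*z$ is killed by $R_*$, so it lies in this image. The lemma follows from $P_*(z-\tau_*z)=2P_*z$.
\end{proof}

\subsection{The hyperelliptic quotient}

\begin{lemma}\label{odd}
The curve $H_N:=V_N/\langle\eta\rangle$ is an odd hyperelliptic curve over $K$.
\end{lemma}

\begin{proof}
Let $x$ be a Weierstrass coordinate on $E_1$. The function $x\circ R$ has degree $4$ on $V_N$ and is fixed by $\eta$. It therefore defines a map $H_N\to\PP^1_K$ of degree $2$. We must show that this map has only one geometric point above $\infty$.

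Take $v\in V_N(\Kbar)$ with $R(v)=0$. Then $[p(v)-q(v)]=0$, so $p(v)=q(v)$. Call this point $w$. If $\phi_2$ were unramified at $w$, then $C\times_{E_2}C$ would coincide with the diagonal near $(w,w)$. By \eqref{relations} we would have $p=q$ near $v$, which contradicts the definition of $Z_N$. So $\phi_2$ is ramified at $w$, and Proposition~\ref{genus2}(iii) gives $\iota w\neq w$. In particular, $\eta(v)\neq v$.

The fibre of $R$ over $0$ has at most two points, so it is $\{v,\eta(v)\}$. Its image in $H_N$ is a single point.
\end{proof}

\section{Quadratic Twists}\label{sec:twists}

\subsection{Twisting the curve}

Let $H$ be an odd hyperelliptic curve over $K$ with Jacobian $B$, and let $\chi\colon G_K\to\{\pm1\}$ be a character. We view $\chi$ as a cocycle with values in the group generated by the hyperelliptic involution. The corresponding twist $H^\chi$ is again an odd hyperelliptic curve. The involution acts as $-1$ on $B$, so
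\begin{equation}\label{twist}
\Jac(H^\chi)=B^\chi,\qquad T(B^\chi)=T(B)(\chi).
\end{equation}
We identify $B^\chi(K)$ with the group of $D\in B(\Kbar)$ such that $\sigma D=\chi(\sigma)D$ for all $\sigma\in G_K$.

\subsection{Specialization}

We use Hilbert's irreducibility theorem in the following form, see \cite[\S3.2--3.5]{Ser}. Let $L/K$ be a finite extension, let $Y\to\PP^1_L$ be a nonconstant map from a nice curve over $L$, and let $S$ be a finite set of places of $K$. Then the elements $u\in K$ whose fibre in $Y$ is the spectrum of a field are dense in $\prod_{v\in S}K_v$.

\begin{lemma}\label{specialization}
Let $H$ be an odd hyperelliptic curve over $K$ with Jacobian $B$. Let $M$ be a finite $G_K$-module of exponent $N>1$, and let $\lambda\colon T(B)\to M$ be a continuous equivariant surjection. Let $S$ be a finite set of places containing the archimedean places, the places dividing $2N$ and the places of bad reduction of $B$. Fix characters $\chi_v\colon G_{K_v}\to\{\pm1\}$ for $v\in S$, and a finite extension $L$ of $K(B[N])$.

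Then there are a quadratic extension $F/K$, with character $\chi$, and a class $c\in H^1(K,M(\chi))$ such that the following hold:
\begin{romanenum}
\item For each $v\in S$, the character $\chi$ restricts to $\chi_v$ and $c$ is trivial at $v$.
\item The restriction of $c$ to $G_F$ is unramified at all places not above $S$.
\item The restriction of $c$ to $G_{LF}$ is a surjective homomorphism onto $M$.
\end{romanenum}
\end{lemma}

\begin{proof}
Write $H$ as $y^2=h(x)$. For $u\in K$ with $h(u)\neq0$, let $\chi_u$ be the character of $K(\sqrt{h(u)})/K$ and put
\[ D_u:=\big[(u,\sqrt{h(u)})-\infty\big]\in B^{\chi_u}(K). \]
The map $\lambda$ factors through $B[N]$. Let $c_u\in H^1(K,M(\chi_u))$ be the image under $\lambda$ of the Kummer class of $D_u$ in $H^1(K,B[N](\chi_u))$. The same definitions make sense over each completion $K_v$.

Fix $v\in S$ and let $h_0$ be the leading coefficient of $h$. Since $\deg h$ is odd, $h(u)/(h_0u)$ is a square in $K_v$ whenever $|u|_v$ is large. So $\chi_u=\chi_v$ for all large $u$ in one square class of $K_v^\times$. As $u$ tends to infinity in this class, $D_u$ tends to $0$ in $B^{\chi_v}(K_v)$. The subgroup $N\,B^{\chi_v}(K_v)$ is open. Hence there is a nonempty open set $U_v\subseteq K_v$ on which $\chi_u=\chi_v$ and the local class $c_u$ is trivial.

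Let $B_0$ be the kernel of $\lambda\colon B[N]\to M$. Multiplication by $N$ induces an isogeny $B/B_0\to B$, which is an $M$-torsor. Let $Y\to H$ be its pullback under the embedding $H\to B$ that sends $\infty$ to $0$. This embedding is surjective on geometric fundamental groups, so $Y$ is a nice curve. The fibre of $Y$ over $(u,\sqrt{h(u)})$ is a torsor whose class is the restriction of $c_u$ to $K(\sqrt{h(u)})$.

By Hilbert's theorem, there is a $u\in K$ that lies in every $U_v$ and whose fibre under $Y_L\to\PP^1_L$ is the spectrum of a field of degree $2|M|$ over $L$. Take $F=K(\sqrt{h(u)})$ and $c=c_u$. Then $F/K$ is quadratic, and (i) and (iii) hold. Finally, the Kummer class of $D_u\in B(F)$ is unramified at each finite place of good reduction that does not divide $N$. This gives (ii).
\end{proof}

The next lemma handles the places where the twist ramifies.

\begin{lemma}\label{ramified}
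Let $v$ be a finite place of odd residue characteristic $\ell$. Let $A$ be an unramified discrete $G_{K_v}$-module whose elements have finite order prime to $\ell$. Let $\chi$ be a ramified quadratic character of $G_{K_v}$. Then $H^0(K_v,A(\chi))$ is killed by $2$ and $H^1(K_v,A(\chi))$ is killed by $4$.
\end{lemma}

\begin{proof}
Let $I$ be the inertia group. Its wild subgroup is a pro-$\ell$ group acting trivially, so the cohomology of $I$ is that of its tame quotient. This quotient is procyclic, and a generator acts on $A(\chi)$ as $-1$. Hence $H^0(I,A(\chi))=A[2]$, and $H^1(I,A(\chi))$ embeds in $A/2A$. Both claims now follow from the inflation-restriction sequence.
\end{proof}

\section{Proof of Theorem~\ref{THM:FIRST}}\label{proof1}

We use the curves of Sections~\ref{sec:gluing} and~\ref{sec:covers}. Put
\[ m:=16\cdot768=2^{12}\cdot3,\qquad N:=mn,\qquad M:=E_1[N]\otimes E_2[N]. \]

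\subsection{Constructing a cocycle}

Let $\xi\in H^2(C,M)$ be the class in Lemma~\ref{constant}. Since $2\xi$ comes from $K$, it has the same pullback under the two maps $p,q\colon V_1\to C$. Using \eqref{relations} for the curve $V_1$, we obtain
\begin{equation}\label{cup}
8\,\kappa_N(R)\cup\kappa_N(P)=2(p^*\xi-q^*\xi)=0\quad\text{in }H^2(V_1,M).
\end{equation}

Fix a geometric point of $V_N$ and its image in $V_1$. Let $\Pi_N\subseteq\Pi$ be the fundamental groups of $V_N$ and $V_1$, and let $\overline\Pi_N\subseteq\overline\Pi$ be the geometric ones. The chosen point determines a cocycle $a\colon\Pi\to E_1[N]$ representing $\kappa_N(R)$ such that
\[ \Pi_N=\{g\in\Pi\mid a(g)=0\}. \]
Since $V_N$ is geometrically connected, $a$ restricts to a surjective homomorphism $\overline\Pi\to E_1[N]$ with kernel $\overline\Pi_N$. Let $b\colon\Pi\to E_2[N]$ be a cocycle representing $\kappa_N(P)$. By \eqref{cup}, there is a continuous map $c\colon\Pi\to M$ with
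\begin{equation}\label{cochain}
c(gh)=c(g)+g\,c(h)+8\,a(g)\otimes g\,b(h)\qquad\text{for all }g,h\in\Pi.
\end{equation}
The last term vanishes when $g\in\Pi_N$. So $c$ restricts to a cocycle on $\Pi_N$, and its restriction to $\overline\Pi_N$ gives a continuous $G_K$-equivariant homomorphism
\[ \nu\colon T(\Jac V_N)\to M. \]

\subsection{Computing its image}

Take $g\in\overline\Pi$ and $h\in\overline\Pi_N$, and put $h'=ghg^{-1}\in\overline\Pi_N$. The group $\overline\Pi$ acts trivially on the coefficients. Applying \eqref{cochain} to both sides of $gh=h'g$ gives
\[ c(g)+c(h)+8\,a(g)\otimes b(h)=c(h')+c(g). \]
For $t\in E_1[N]$, let $t_*$ be the automorphism of $T(\Jac V_N)$ given by conjugation by any $g\in\overline\Pi$ with $a(g)=t$. The last equation says that
\begin{equation}\label{commutator}
\nu(t_*z-z)=8\,t\otimes P_*z\qquad\text{for all }t\in E_1[N],\ z\in T(\Jac V_N),
\end{equation}
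where $P_*z$ is read modulo $N$.

The automorphisms $t_*$ are induced by the deck transformations of $\overline V_N\to\overline V_1$, which translate $R$ and fix $p$ and $q$. Conjugation by $\eta$ inverts every deck transformation, so $\eta_*t_*=(-t)_*\eta_*$. We also have $P_*\eta_*=-P_*$. By \eqref{commutator},
\[ \nu\big(\eta_*(t_*z-z)\big)=\nu\big((-t)_*\eta_*z-\eta_*z\big)=8\,(-t)\otimes(-P_*z)=8\,t\otimes P_*z. \]
Adding this to \eqref{commutator}, we get
\[ \nu\big((1+\eta_*)(t_*z-z)\big)=16\,t\otimes P_*z. \]
By Lemma~\ref{index}, the image of $\nu\circ(1+\eta_*)$ therefore contains $mM$, which is the $n$-torsion subgroup of $M$.

\subsection{Concluding the proof}

Let $\varpi\colon V_N\to H_N$ be the quotient map. Since $1+\eta_*=\varpi^*\varpi_*$, the image of the equivariant map
\[ \nu\circ\varpi^*\colon T(\Jac H_N)\to M=(E[N]\otimes E[N])(\varepsilon) \]
contains the $n$-torsion subgroup. Put $H=H_N^\varepsilon$. It is an odd hyperelliptic curve by Lemma~\ref{odd}. By \eqref{twist}, twisting the last map by $\varepsilon$ gives
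\[ \lambda\colon T(\Jac H)\to E[N]\otimes E[N]\subseteq T(E)\otimes T(E)\otimes\Q/\ZZ, \]
and the image of $\lambda$ contains the $n$-torsion subgroup.

If $\gcd(n,6)=1$, then $E[N]\otimes E[N]$ is the direct sum of its $m$-torsion and its $n$-torsion. Composing $\lambda$ with the projection to the second summand gives the last assertion. This proves Theorem~\ref{THM:FIRST}.\qed

\section{Proof of Theorem~\ref{THM:SECOND}}\label{proof2}

In this section $E$ is an arbitrary elliptic curve over $K$.

\begin{lemma}\label{allj}
For every $r\geq1$, there are an odd hyperelliptic curve $H$ over $K$ and a continuous equivariant map $\lambda\colon T(\Jac H)\to W_E$ whose image has an element of order $r$.
\end{lemma}

\begin{proof}
If $j(E)\notin\{0,1728\}$, compose the map of Theorem~\ref{THM:FIRST} with the projection to $W_E$. This projection is surjective on $r$-torsion.

Now suppose that $j(E)\in\{0,1728\}$ and put $T=T(E)$. Over $\Kbar$, the curve $E$ has an endomorphism $\delta$ with $\delta^2=-d$, where $d\in\{1,3\}$. The group $G_K$ acts on $\delta$ through a character $\psi\colon G_K\to\{\pm1\}$. We get an equivariant map
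\[ \theta\colon\big(\textstyle\bigwedge^2T\big)(\psi)\to\Sym^2T,\qquad s\wedge t\mapsto\delta s\cdot t-s\cdot\delta t. \]
Its composite with $s\cdot t\mapsto\delta s\wedge t-s\wedge\delta t$ is multiplication by $-4d$. So the kernel of $\theta\otimes\Q/\ZZ$ is killed by $4d$.

Choose any elliptic curve $E_0$ over $K$ with $j(E_0)\notin\{0,1728\}$ and apply Theorem~\ref{THM:FIRST} to $E_0$ with $n=4dr$. The Weil pairings give an equivariant surjection $T(E_0)\otimes T(E_0)\to\Zhat(1)=\bigwedge^2T$. Composing with it and twisting the hyperelliptic curve by $\psi$, we get a map to $(\bigwedge^2T)(\psi)\otimes\Q/\ZZ$ whose image has an element of order $4dr$. Its composite with $\theta\otimes\Q/\ZZ$ has the required property.
\end{proof}

\subsection{Choosing the twist}

Apply Lemma~\ref{allj} with $r=8n$. The image $M$ of $\lambda$ is finite, being compact and discrete. Its exponent $N$ is divisible by $8n$. Let $W$ be the sum of the $p$-primary parts of $W_E$ for the primes $p$ dividing $N$. It is a divisible direct summand of $W_E$ that contains $M$.

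We enlarge $S$ so that it contains the archimedean places, the places dividing $N$, and the places of bad reduction of $E$ and of $B=\Jac H$. At the new places we choose $\chi_v$ arbitrarily. The module $W$ is then unramified outside $S$.

Choose a place $v_0\notin S$ and a ramified quadratic character $\chi_{v_0}$ of $G_{K_{v_0}}$. Apply Lemma~\ref{specialization} to the set $S'=S\cup\{v_0\}$ and the field $L=K(B[N],E[N])$. We obtain $F$, $\chi$ and $c$. The character $\chi$ has the prescribed restrictions on $S$ and is ramified at $v_0$. Since $v_0$ was arbitrary, infinitely many characters arise in this way. It remains to show that $\Sha^1(K,W(\chi))$ has an element of order $n$.

\subsection{The order of the class}

Let $c'$ and $c''$ be the images of $c$ in $H^1(K,W[N](\chi))$ and $H^1(K,W(\chi))$. The group $G_{LF}$ acts trivially on $W[N](\chi)$, and $c'$ restricts to a homomorphism on $G_{LF}$ with image $M$. So $c'$ has order $N$.

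The kernel of $H^1(K,W[N](\chi))\to H^1(K,W(\chi))$ is a quotient of $H^0(K,W(\chi))$. This group is killed by $2$, by Lemma~\ref{ramified} at $v_0$. Thus $c''$ has order $N$ or $N/2$. In either case, the order of $4c''$ is divisible by $n$.

\subsection{Local triviality}

Let $v$ be a place of $K$. There are three cases.
\begin{itemize}
\item If $v\in S'$, then $c''$ is trivial at $v$ by Lemma~\ref{specialization}(i).

\item If $v\notin S'$ and $\chi$ is ramified at $v$, then $4c''$ is trivial at $v$ by Lemma~\ref{ramified}.

\item If $v\notin S'$ and $\chi$ is unramified at $v$, then $c''$ is unramified at $v$ by Lemma~\ref{specialization}(ii). The group of unramified classes is $W(\chi)/(\Frob_v-1)W(\chi)$. For $p\mid N$, the eigenvalues of $\Frob_v$ on $(\Sym^2T_p(E))(\chi)$ are algebraic numbers whose complex absolute value is the norm of $v$. None of them is $1$, so $\Frob_v-1$ is surjective on $W(\chi)$. Hence $c''$ is trivial at $v$.
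\end{itemize}
Therefore $4c''\in\Sha^1(K,W(\chi))$, and a suitable multiple of it has order $n$. This proves Theorem~\ref{THM:SECOND}.\qed

\section{Applications to Division Fields and Galois Deformations}\label{sec:applications}

Fix an elliptic curve $E$ over $K$ with $j(E)\notin\{0,1728\}$ and a prime $p\geq5$. Let $\ad^0$ be the module of endomorphisms of $E[p]$ of trace $0$. We have $\Hom(\Sym^2E[p],\mu_p)\simeq\ad^0$. Let $S$ be a finite set of places containing the archimedean places, the places above $p$ and the places of bad reduction of $E$. For a finite extension $F/K$, let $G_{F,S}$ be the Galois group of the maximal extension of $F$ unramified outside the places above $S$.

\begin{corollary}\label{cor}
Fix characters $\chi_v\colon G_{K_v}\to\{\pm1\}$ for $v\in S$. There are infinitely many quadratic extensions $F/K$, whose character $\chi$ restricts to $\chi_v$ for all $v\in S$, such that the following hold:
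\begin{romanenum}
\item The field $F(E[p])$ has an everywhere unramified abelian extension, Galois over $F$, whose Galois group is isomorphic to $\Sym^2E[p]$ as a $\Gal(F(E[p])/F)$-module.
\item We have $H^2(G_{F,S},\ad^0)\neq0$.
\item Suppose that all the $\chi_v$ are trivial. For $v\in S$, let $\mathcal L_v\subseteq H^1(K_v,\ad^0)$ be subspaces with
\begin{equation}\label{balanced}
\sum_{v\in S}\big(\dim\mathcal L_v-\dim H^0(K_v,\ad^0)\big)\geq0.
\end{equation}
Then some nonzero class in $H^1(K,\ad^0(\chi))$ is unramified outside $S$ and lies in $\mathcal L_v$ for all $v\in S$.
\end{romanenum}
\end{corollary}

\begin{proof}
By the last assertion of Theorem~\ref{THM:FIRST}, there is an odd hyperelliptic curve whose Jacobian $B$ admits an equivariant surjection $T(B)\to M:=\Sym^2E[p]$. Apply Lemma~\ref{specialization} with $L=K(B[p],E[p])$ to a sufficiently large set $S'\supseteq S$. As before, we prescribe ramification at an odd place $v_0\in S'\setminus S$, and varying $v_0$ gives infinitely many fields $F$.

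The restriction of $c$ to $G_F$ is unramified everywhere and trivial at the places above $S$. Its restriction to $G_{F(E[p])}$ is a surjective homomorphism onto $M$ which is equivariant for $G_F$. The fixed field of its kernel is the extension in (i).

In particular, the kernel of $H^1(G_{F,S},M)\to\prod_{w\mid S}H^1(F_w,M)$ is nonzero. By Poitou--Tate duality \cite[Theorem 8.6.7]{NSW}, this kernel is dual to the kernel of $H^2(G_{F,S},\ad^0)\to\prod_{w\mid S}H^2(F_w,\ad^0)$. This proves (ii).

For (iii), let $\mathcal L_v$ be the group of unramified classes when $v\notin S$, and let $\mathcal L^\perp$ be the dual local conditions. By Lemma~\ref{ramified} at $v_0$, neither $\ad^0(\chi)$ nor $M(\chi)$ has nonzero $G_K$-invariants. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} then says that
\[ \dim H^1_{\mathcal L}(K,\ad^0(\chi))-\dim H^1_{\mathcal L^\perp}(K,M(\chi)) \]
equals the left side of \eqref{balanced}. The class $c$ is nonzero and trivial on $S'$. It is trivial at the other places where $\chi$ ramifies, by Lemma~\ref{ramified}, and it is unramified elsewhere. So $c\in H^1_{\mathcal L^\perp}(K,M(\chi))$, and (iii) follows.
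\end{proof}

\begin{remark}
Suppose that $E[p]$ is absolutely irreducible. Part (ii) says that its deformation problem is obstructed over infinitely many quadratic extensions of $K$, although we allow no new ramification.

For part (iii), take $K=\Q$ and let $p$ be a prime of good reduction. The flat condition at $p$, together with the unramified condition at the other primes, gives equality in \eqref{balanced}, see \cite[Proposition 2.27]{DDT}. So for infinitely many real quadratic fields $F$, the restriction of $E[p]$ to $G_F$ has a flat first order deformation, with no new ramification away from $p$, that does not extend to $G_\Q$.
\end{remark}

\end{document}
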